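\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath}

\theoremstyle{plain}
\newtheorem{prp}{Proposition}[section]
\newtheorem{lemma}[prp]{Lemma}
\newtheorem{thm}[prp]{Theorem}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Irr}{Irr}
\newcommand\N{\mathbb{N}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\F{\mathcal{F}}
\newcommand\vs{\varsigma}
\newcommand\La{\Lambda}
\newcommand\vac{\varnothing}

\begin{document}

\title[Positive Conjugacy Classes]{Positive Conjugacy Classes and\\
Deligne--Lusztig Varieties of Classical Type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an element of minimal length in a conjugacy class of a Weyl group.
Lusztig calls the class positive if the trace of $h\mapsto T_whT_{w^{-1}}$ on
the Iwahori--Hecke algebra is a polynomial with non-negative coefficients.
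He conjectured that for a positive class the even and the odd cohomology of
the Deligne--Lusztig variety $X_w$ are disjoint up to duality.
\\
We show that this conjecture is false. It fails in types $B_n$ and $C_n$ for
$n=6$, $n=10$ and all $n\ge12$, and in type $D_n$ for all even $n\ge10$.
\\
For elliptic classes of type $B_n$ or $C_n$ we determine exactly when all
weight polynomials of $X_w$ have coefficients of constant sign. This happens
if and only if every cycle of $w$ is longer than all shorter cycles together.
\end{abstract}

\maketitle

\section{Introduction}

The cohomology of the Deligne--Lusztig varieties \cite{DL} is known only in
special cases, but its weighted Euler characteristic is governed by the
characters of the Iwahori--Hecke algebra. It is natural to ask how much of the
cohomology these characters detect. For Coxeter elements Lusztig \cite{L76}
proved that different cohomology groups have no common constituent. The same is
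predicted for the varieties attached to regular elements, see \cite{BM,DMR}.
\\
Let $W$ be a Weyl group with Iwahori--Hecke algebra $H$, and let $w\ne1$ have
minimal length in its conjugacy class. In \cite{L18} Lusztig studied the trace
\begin{equation}\label{e-N}
N_w=\sum_{E\in\Irr W}\tr(T_w,E_v)^2\in\Z[q],\qquad q=v^2,
\end{equation}
of the map $h\mapsto T_whT_{w^{-1}}$ on $H$. It depends only on the class, and
he called the class {\em positive} if $N_w\in\N[q]$. He proved that regular
elliptic classes are positive, and he listed the positive classes in the
exceptional types and in types $B_5$ and $B_6$. A related trace in type A was
studied in \cite{HLR}. Now let $G$ be a split simple group over a finite field
with Weyl group $W$ and Frobenius map $F$. Consider the following property of
the Deligne--Lusztig variety $X_w$:
\begin{equation}\tag{D}\label{e-D}
\text{$H^i_c(X_w)$ and $H^{i'}_c(X_w)^\ast$ are disjoint $G^F$-modules for
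$i\not\equiv i'\bmod 2$.}
\end{equation}
Lusztig observed that \eqref{e-D} implies positivity, and he conjectured the
converse \cite[\S7]{L18}.
\\
We prove three results on elliptic classes of classical type. The first one,
Theorem~\ref{t-ineq}, concerns the sum of the numbers $|\tr(T_w,E_v)|^2$ for
$v$ on the unit circle. This sum attains its minimum at $v=1$. It is constant
exactly when the cycle lengths of $w$ satisfy an explicit growth condition; we
then call the class {\em lacunary}. On the other hand, \eqref{e-D} forces the
sum to attain its maximum at $v=1$. This leads to Theorem~\ref{t-coh}: only
lacunary classes can satisfy \eqref{e-D}. In types $B_n$ and $C_n$ they are
precisely the classes for which \eqref{e-D} holds on the level of weighted
Euler characteristics. In Theorem~\ref{t-counter} we exhibit infinite families
of positive classes that are not lacunary. Hence Lusztig's conjecture is false.
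\\
We do not prove \eqref{e-D} itself for lacunary classes. Nor do we list all
positive classes in types $B_n$ and $D_n$, which is a problem posed in
\cite{L20}.
\\
Section~\ref{s-pre} collects the facts on Hecke algebras and
Deligne--Lusztig varieties that we need. The theorems are stated in
Section~\ref{s-main}. In Section~\ref{s-fock} we rewrite the
Murnaghan--Nakayama rule in terms of operators on a Fock space and prove the
first two theorems. The third one is proved in Section~\ref{s-counter}.

\section{Preliminaries}\label{s-pre}

Throughout, $W$ is of type $B_n=C_n$ or $D_n$. We set $\kappa=\frac12$ in the
first case and $\kappa=0$ in the second. The algebra $H$ is defined over
$\Q(v)$, with $(T_s+1)(T_s-q)=0$ and $q=v^2$. We write $E_v$ for the simple
$H$-module attached to $E\in\Irr W$, and $|w|$ for the length of $w$. We
abbreviate
\[
z=q^2=v^4,\qquad \vs(x)=v^x-v^{-x}.
\]
A {\em monomial} is an integer multiple, possibly zero, of a power of $v$.

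\subsection*{Elliptic classes}
An element of $W$ is elliptic if, as a signed permutation, it has only negative
cycles. The elliptic classes correspond to the partitions
$\alpha=(\alpha_1\le\dots\le\alpha_k)$ of $n$, where $k$ is even in type $D_n$.
Let $t,s_1,\dots,s_{n-1}$ be the Coxeter generators of type $B_n$ and put
$t_m=s_m\cdots s_1ts_1\cdots s_m$. With $n_i=\alpha_1+\dots+\alpha_i$, the
element
\[
w_\alpha=\prod_{i=1}^k t_{n_{i-1}}\,s_{n_{i-1}+1}\cdots s_{n_i-1}
\]
has minimal length in its class, in both types \cite[\S3.4]{GP}. The characters
of $H$ take the same value on all $T_w$ with $w$ of minimal length in a given
class \cite[3.2.9]{GP}. From now on $w$ is of minimal length in the elliptic
class $\alpha$.
\\
For a part $a$ of $\alpha$ let $\alpha^{<a}$ be the partition consisting of all
parts smaller than $a$, and let $|\alpha^{<a}|$ be their sum. In type $B_n$ we
call $\alpha$ {\em lacunary} if $a>|\alpha^{<a}|$ for every part $a$. In type
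$D_n$ we also allow $a=|\alpha^{<a}|$, provided that $\alpha^{<a}$ has an even
number of parts. Repeated parts are permitted in both cases.

\subsection*{The Murnaghan--Nakayama rule}
Let $\La=(\lambda^1,\lambda^2)$ be a bipartition. Put $\epsilon_1=1$ and
$\epsilon_2=-1$. The box in row $r$ and column $s$ of $\lambda^i$ is given the
{\em content} $s-r+\epsilon_i\kappa$, and $c(\La)$ denotes the sum of all
contents. An {\em $a$-ribbon} $B$ is a connected skew diagram with $a$ boxes and
no $2\times2$ square, lying in one component $\lambda^i$. Let $\bar c(B)$ be the
mean of its contents and let $\epsilon(B)=\epsilon_i(-1)^{h-1}$, where $h$ is
its number of rows.
\\
Let $\F$ be the vector space whose basis is the set of all bipartitions. Define
\begin{equation}\label{e-P}
P_a\La=\sum_B\epsilon(B)\,q^{\bar c(B)}\,(\La\cup B),\qquad
u_\alpha=P_{\alpha_k}\cdots P_{\alpha_1}\vac,
\end{equation}
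where $B$ runs through the $a$-ribbons that can be added to $\La$. Write
$u_\alpha(\La)$ for the coefficient of $\La$ in $u_\alpha$. The
Murnaghan--Nakayama rule for $H$, see \cite{HR} and \cite[\S\S10.3, 10.4]{GP},
specialized to negative cycles, states that
\begin{equation}\label{e-MN}
\tr(T_w,E^\La_v)=v^{|w|}\,u_\alpha(\La).
\end{equation}
Here $E^{((n),\vac)}$ is the trivial representation. In type $D_n$, $E^\La$ is
the restriction of the representation of type $B_n$. It does not change when
the two components are swapped, and it is irreducible if
$\lambda^1\ne\lambda^2$. If $\lambda^1=\lambda^2$, it splits into two
representations. These have the same trace at $T_w$, because they are exchanged
by $t$ and the class of $w$ is stable under $t$.
\\
Let $(\cdot,\cdot)$ be the symmetric bilinear form on $\F$ for which the
bipartitions are orthonormal. When $v$ is a complex number, let $\|\cdot\|$ be
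the corresponding Hermitian norm. For $|v|=1$ set
\[
D_w(v)=\sum_{E\in\Irr W}|\tr(T_w,E_v)|^2 .
\]
Put $\delta=1$ in type $B_n$ and $\delta=\frac12$ in type $D_n$. Then
\eqref{e-MN} gives
\begin{equation}\label{e-ND}
q^{-|w|}N_w=\delta\,(u_\alpha,u_\alpha),\qquad D_w(v)=\delta\,\|u_\alpha\|^2 .
\end{equation}
The Laurent polynomial $q^{-|w|}N_w$ is invariant under $q\mapsto q^{-1}$
\cite[2(f)]{L18}.

\subsection*{Weight polynomials}
Let $G$ be split over a field with $q_0$ elements, and let $\rho$ be a
unipotent character of $G^F$. The eigenvalues of $F$ on the multiplicity space
of $\rho$ in $H^i_c(X_w,\overline\Q_\ell)$ are of the form
$\lambda_\rho q_0^{j/2}$, where $\lambda_\rho$ is a root of unity. Let
$d^{\,i}_{\rho,j}$ be the multiplicity of this eigenvalue. We call
\[
m_\rho=\sum_{i,j}(-1)^id^{\,i}_{\rho,j}\,v^j
\]
the {\em weight polynomial} of $\rho$. Let $R_y$, $y\in W$, be the unipotent
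Deligne--Lusztig characters. The class functions
$R_E=|W|^{-1}\sum_y\tr(y,E)R_y$ are orthonormal \cite{DL}. By
\cite[Ch.~3]{L84} and \cite[Ch.~III]{DM}, see also \cite[\S2.2]{DMR},
\begin{equation}\label{e-weight}
\sum_\rho m_\rho\,\rho=\sum_{E\in\Irr W}\tr(T_w,E_v)\,R_E .
\end{equation}
Taking norms we obtain
\begin{equation}\label{e-parseval}
D_w(v)=\sum_\rho|m_\rho(v)|^2,\qquad |v|=1 .
\end{equation}
The unipotent characters of split classical groups are rational valued
\cite{L02}. Hence \eqref{e-D} means that each $\rho$ occurs in degrees of one
parity only.

\section{Main results}\label{s-main}

\begin{thm}\label{t-ineq}
Let $w$ be of minimal length in the elliptic class $\alpha$ of type $B_n$ or
$D_n$.
\smallskip\\
{\rm(i)} $D_w(v)\ge D_w(1)=|C_W(w)|$ for all $v$ with $|v|=1$.
\\
{\rm(ii)} $D_w$ is constant if and only if $\alpha$ is lacunary.
\\
{\rm(iii)} If the class is positive, then $N_w\in\N[q^2]$.
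\end{thm}

\begin{thm}\label{t-coh}
Let $w$ and $\alpha$ be as in Theorem~\ref{t-ineq}.
\smallskip\\
{\rm(i)} If $X_w$ satisfies \eqref{e-D}, then $\alpha$ is lacunary.
\\
{\rm(ii)} In types $B_n$ and $C_n$ the following are equivalent:
\begin{itemize}
\item[(a)] for each $\rho$, all nonzero coefficients of $m_\rho$ have the same
sign;
\item[(b)] each $m_\rho$ is a monomial;
\item[(c)] each $\tr(T_w,E_v)$ is a monomial;
\item[(d)] $\alpha$ is lacunary.
\end{itemize}
In these types every lacunary class is positive.
\end{thm}

\begin{thm}\label{t-counter}
The following elliptic classes are positive and do not satisfy \eqref{e-D}.
\smallskip\\
{\rm(i)} $(1,1,1,3)$ in types $B_6$ and $C_6$.
\\
{\rm(ii)} $(c,b,b+2)$ with $c\in\{2,3\}$ and $b>c$, in types $B_n$ and $C_n$,
$n=2b+c+2$.
\\
{\rm(iii)} $(1,1,b,b+2)$ with $b\ge3$, in type $D_n$, $n=2b+4$.
\smallskip\\
Thus Lusztig's conjecture fails in types $B_n$ and $C_n$ for $n=6$, $n=10$ and
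all $n\ge12$, and in type $D_n$ for all even $n\ge10$.
\end{thm}

\begin{remark}
The positive classes of type $B_5$ found in \cite{L18} are exactly the lacunary
ones. In type $B_6$ the list there contains one further class, which is the
class in (i) (its characteristic polynomial $\Phi_6\Phi_2^4$ is printed as
$\Phi_6\Phi_2^3$). Our proof does not depend on that computer calculation.
Lusztig also suggested that the classes $(2,4,\dots,2k)$ might be positive. The
case $k=3$ is contained in (ii).
\end{remark}

\section{Ribbon operators on the unit circle}\label{s-fock}

Identify $\La$ with $s_{\lambda^1}\otimes s_{\lambda^2}$ in the tensor square
of the ring of symmetric functions. Let $\pi_a$ be multiplication by
$p_a\otimes1-1\otimes p_a$, where $p_a$ is the power sum. By the classical
Murnaghan--Nakayama rule, $\pi_a$ is the specialization of $P_a$ at $v=1$. Its
adjoint satisfies $[\pi_a^\dagger,\pi_a]=2a$, see \cite[I.3, I.5]{Mac}. Choose
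an $a$th root of $v$ and define $U_a\La=q^{c(\La)/a}\La$. Since
$a\,\bar c(B)=c(\La\cup B)-c(\La)$ for an $a$-ribbon $B$, we have
\begin{equation}\label{e-conj}
P_a=U_a\pi_aU_a^{-1}.
\end{equation}
Put $P_a^\dagger=U_a\pi_a^\dagger U_a^{-1}$. This operator removes an
$a$-ribbon $B$ with coefficient $\epsilon(B)q^{-\bar c(B)}$, and
$[P_a^\dagger,P_a]=2a$. For $|v|=1$ the operator $U_a$ is unitary, so that
$P_a^\dagger$ is the Hermitian adjoint of $P_a$.

\begin{lemma}\label{l-boson}
Let $|v|=1$, $u\in\F$ and $m\ge1$. Then
$\|P_a^mu\|^2\ge(2a)^mm!\,\|u\|^2$. Equality holds if and only if
$P_a^\dagger u=0$.
\end{lemma}

\begin{proof}
The commutation relation gives, by induction on $m$,
\[
(P_a^\dagger)^mP_a^m=\prod_{j=1}^m\bigl(P_aP_a^\dagger+2aj\bigr).
\]
The operator $P_aP_a^\dagger$ is positive semidefinite on each graded piece of
$\F$, and its kernel is that of $P_a^\dagger$. Both assertions follow.
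\end{proof}

\begin{lemma}\label{l-kernel}
Let $v$ be an indeterminate. Let $\beta=(b_1\le\dots\le b_r)$ be a partition of
$s$ with all parts smaller than $a$. Then $P_a^\dagger u_\beta=0$ if and only
if either $s<a$, or $s=a$, $\kappa=0$ and $r$ is even.
\end{lemma}

\begin{proof}
(a) If $s<a$, no $a$-ribbon can be removed. Suppose that $s=a$, $\kappa=0$ and
$r$ is even. The involution $\tau$ which swaps the two components anticommutes
with all $P_b$ and with $P_a^\dagger$. Hence it acts on $P_a^\dagger u_\beta$
by $(-1)^{r+1}=-1$. But this vector is a multiple of $\vac$, which is fixed by
$\tau$. So it vanishes.
\\
(b) In the remaining cases $s\ge a$. We show that $\La_0=((s-a),\vac)$ occurs
in $P_a^\dagger u_\beta$. Its coefficient is a sum over all ways to add ribbons
$B_1,\dots,B_r$ of sizes $b_1,\dots,b_r$ to $\vac$ and then to remove an
$a$-ribbon $R$, ending at $\La_0$. Each way contributes $\pm q^\theta$ with
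$\theta=\sum_i\bar c(B_i)-\bar c(R)$. Comparing contents gives
$a\,\bar c(R)=\sum_ib_i\bar c(B_i)-c(\La_0)$. Therefore
\[
\theta=\frac{c(\La_0)}a+\sum_{i=1}^r\Bigl(1-\frac{b_i}a\Bigr)\bar c(B_i),
\]
and all the factors $1-b_i/a$ are positive. The contents of $B_i$ form a string
of $b_i$ numbers with step one. The largest of them is at most
$b_1+\dots+b_i-1+\kappa$. Equality holds exactly when $B_1\cup\dots\cup B_i$ is
a single row, which must lie in the first component if $\kappa=\frac12$.
\\
Thus $\theta$ is maximal for the chain of one-row diagrams ending in
$((s),\vac)$, and this chain has sign $+1$. The only other candidate is the
chain ending in $(\vac,(s))$. It requires $\kappa=0$, and also $s=a$, since
$(\vac,(s))$ has to contain $\La_0$. Its sign is $(-1)^{r+1}$, which equals
$+1$ because $r$ is then odd. So the coefficient of the highest power of $q$ is
$1$ or $2$.
\end{proof}

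\subsection*{Proof of Theorem~\ref{t-ineq}}
Let $m_a$ be the multiplicity of the part $a$ in $\alpha$. We apply
Lemma~\ref{l-boson} to the distinct parts in increasing order and obtain
\[
\|u_\alpha\|^2\ge\prod_a(2a)^{m_a}m_a!\,.
\]
Equality holds at a given $v$ if and only if $P_a^\dagger u_{\alpha^{<a}}=0$ at
this $v$ for every part $a$. This is the case for $v=1$, since $\pi_a^\dagger$
commutes with $\pi_b$ for $b\ne a$. Moreover $D_w(1)=|C_W(w)|$ by the
orthogonality relations for $W$. Now \eqref{e-ND} gives (i).
\\
The coefficients of $P_a^\dagger u_{\alpha^{<a}}$ are Laurent polynomials in
$v$. They vanish on the unit circle only if they vanish identically. So (ii)
follows from Lemma~\ref{l-kernel}.
\\
The element $w$ is elliptic, so $|w|\equiv n\bmod2$. By \eqref{e-P} and
\eqref{e-MN}, all $\tr(T_w,E_v)$ therefore lie in $\Q[q,q^{-1}]$. They are real
at $q=-1$, whence $N_w(-1)=D_w(\sqrt{-1})\ge N_w(1)$. Thus the coefficients of
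the odd powers of $q$ in $N_w$ have a non-positive sum. This proves (iii).
\qed

\subsection*{Proof of Theorem~\ref{t-coh}}
(a)$\Rightarrow$(d), and (i). Assume (a), in any of the types $B_n$, $C_n$,
$D_n$. Then $|m_\rho(v)|\le|m_\rho(1)|$ for $|v|=1$, and \eqref{e-parseval}
gives $D_w(v)\le D_w(1)$. By Theorem~\ref{t-ineq}, $D_w$ is constant and
$\alpha$ is lacunary. Since \eqref{e-D} implies (a), this also proves (i).
\\
For the rest of the proof let $\kappa=\frac12$. The implication
(b)$\Rightarrow$(a) is trivial. If (c) holds, then $D_w$ is constant, and (d)
follows from Theorem~\ref{t-ineq}\,(ii).
\\
(d)$\Rightarrow$(c). Let $a$ be the largest part of $\alpha$, let $m=m_a$ and
$\beta=\alpha^{<a}$. By \eqref{e-conj},
\begin{equation}\label{e-step}
u_\alpha=U_a\pi_a^mU_a^{-1}u_\beta .
\end{equation}
Let $\La'$ be a bipartition of $|\beta|<a$. If $\La$ occurs in $\pi_a^m\La'$,
then $\La'$ is the pair of $a$-cores of the components of $\La$. So $\La'$ is
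determined by $\La$, and $u_\alpha(\La)$ is zero or a monomial multiple of
$u_\beta(\La')$. Induction on the number of distinct parts gives (c). By
\eqref{e-N}, (c) implies that the class is positive.
\\
(d)$\Rightarrow$(b). We repeat this argument in the basis of unipotent
characters. These are the characters $\rho_S$, where $S$ is a symbol of rank
$n$ and odd defect. The function $R_\La=R_{E^\La}$ is a linear combination of
the $\rho_S$ in the family of $\La$, that is, of those for which $S$ has the
same multiset of entries as the symbol of $\La$ \cite[4.5, 4.23]{L84}. Up to a
common shift, the entries of the symbol of $\La$ are the numbers
$y=\lambda^1_r-r+1$ and $y=\lambda^2_r-r$. Adding a box replaces one $y$ by
$y+1$, and the box has content $y+\frac12$. Hence $c(\La)$ equals
$\frac12\sum y^2$ up to a normalizing constant, and it is constant on families.
So $U_a$ extends to an operator that is diagonal in the basis $\rho_S$ and
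commutes with the map $\iota\colon\La\mapsto R_\La$.
\\
Let $J_a$ denote Lusztig induction from the Levi subgroup whose factors are a
group of the same type and rank $n-a$ and a torus of order $q_0^a+1$. By
transitivity, $J_aR_y=R_{y'}$, where $y'$ arises from $y$ by adjoining a
negative $a$-cycle. This means that $J_a\iota=\iota\pi_a$. Applying $\iota$ to
\eqref{e-step} yields
\[
\iota(u_\alpha)=U_aJ_a^mU_a^{-1}\iota(u_\beta).
\]
By a theorem of Asai \cite{As}, see also \cite[\S4.6]{GM}, $J_a\rho_S$ is an
integral combination of characters $\rho_{S'}$, where $S'$ is obtained from $S$
by adding an $a$-cohook. A symbol $S$ of rank $|\beta|<a$ has no $a$-cohook.
Hence it is the $a$-cocore of every $S'$ occurring in $J_a^m\rho_S$, and so it
is determined by $S'$. By induction all coefficients of $\iota(u_\alpha)$ are
monomials. By \eqref{e-MN} and \eqref{e-weight} these coefficients are the
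$v^{-|w|}m_\rho$.
\qed

\section{Proof of Theorem~\ref{t-counter}}\label{s-counter}

In each of the listed classes the largest part is at most the sum of the
others. In (iii) it is equal to the sum of three smaller parts. So none of the
classes is lacunary, and \eqref{e-D} fails by Theorem~\ref{t-coh}\,(i). It
remains to prove positivity.

\subsection*{Commutation relations}
We use the operators of Okounkov and Pandharipande \cite{OP} on the infinite
wedge space. Their commutation relations are also those of the skein algebra of
the torus \cite{MS}. We work over $\Q((v^{-1}))$. Attach to $\La$ the sets
\[
Y^i(\La)=\{\lambda^i_r-r+\tfrac12+\epsilon_i\kappa: r\ge1\},\qquad i=1,2 .
\]
Adding an $a$-ribbon $B$ to $\lambda^i$ replaces an element $y\in Y^i$ by
$y+a\notin Y^i$, and $\bar c(B)=y+a/2$. Let $e^i_{y',y}$ be the operator that
replaces $y$ by $y'$ in $Y^i$ if this is possible, and is zero otherwise. It
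carries the usual sign, given by the number of elements of $Y^i$ strictly
between $y$ and $y'$. In particular $e^i_{y,y}$ is the indicator of $y\in Y^i$.
For fixed $i$ these operators satisfy the commutation relations of matrix
units, and they commute for different $i$. For $a\in\Z$ and $r\ge1$ put
\[
P_{a,r}=\sum_{i=1}^2\epsilon_i^r\sum_y q^{r(y+a/2)}\,e^i_{y+a,y}.
\]
For $a\ne0$ only finitely many terms act non-trivially on a given $\La$. For
$a=0$ the sum converges in $\Q((v^{-1}))$. We have $P_{a,1}=P_a$, and
$P_{-a,r}$ is the transpose of $P_{a,r}$ with respect to $(\cdot,\cdot)$. The
relations of the matrix units give
\begin{equation}\label{e-comm}
[P_{a,r},P_{b,s}]=\vs(rb-sa)\,P_{a+b,r+s}.
\end{equation}
The operators $P_{0,2}$ and $P_{0,4}$ are diagonal. Their eigenvalues on $\La$
are $f_\La(z)$ and $f_\La(z^2)$, where
\[
f_\La(z)=\sum_{y\in Y^1(\La)}z^y+\sum_{y\in Y^2(\La)}z^y .
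\]
We write $e=f_\vac$. Thus $e=1+2z^{-1}+2z^{-2}+\cdots$ in type $B_n$, and
$e=2z^{-1/2}+2z^{-3/2}+\cdots$ in type $D_n$. A special case of \eqref{e-comm}
is
\begin{equation}\label{e-last}
(P_au,P_au)=\vs(2a)\,(u,P_{0,2}u)+(P_{-a,1}u,P_{-a,1}u),\qquad u\in\F .
\end{equation}

\subsection*{The class $(1,1,1,3)$}
Let $u=P_1^3\vac$. Then $u(\La)=(-1)^{|\lambda^2|}(\dim E^\La)\,q^{c(\La)}$.
We collect the ten bipartitions of $3$ according to $f_\La$:
\[
\begin{array}{c|c@{\qquad}c|c}
\sum u(\La)^2&f_\La-e&\sum u(\La)^2&f_\La-e\\ \hline
z^{9/2}&z^3-1&z^{-9/2}&1-z^{-3}\\
14z^{3/2}&z^2-z^{-1}&14z^{-3/2}&z-z^{-2}\\
9z^{1/2}&2z-1-z^{-1}&9z^{-1/2}&z+1-2z^{-1}
\end{array}
\]
In the following formulas the dots stand for the terms of negative degree,
which are determined by the symmetry $z\mapsto z^{-1}$. The table gives
\[
\vs(6)(u,P_{0,2}u)=z^9-z^6+16z^5+2z^4+34z^3+9z^2+69z+28+\cdots .
\]
Three applications of \eqref{e-comm} give
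\[
P_{-3,1}u=\vs(4)^3P_{0,4}\vac=(z^3-z-z^{-1}+z^{-3})\,\vac .
\]
The square of this coefficient is $z^6-2z^4-z^2+4+\cdots$. Since $|w|=18$, we
obtain from \eqref{e-ND} and \eqref{e-last}
\[
q^{-18}N_w=z^9+16z^5+34z^3+8z^2+69z+32+\cdots .
\]
This proves (i).

\begin{remark}
In this example the failure of \eqref{e-D} can be seen directly. The
bipartitions $((3),(3))$, $((2),(4))$ and $((3,3),\vac)$ form a family, the
first one being special. By \eqref{e-P} the corresponding coefficients of
$u_\alpha$ are $-q^3-q^5$, $3q^3$ and $q^5-2q^3$. The principal series
character $\rho$ labelled by $((2),(4))$ has multiplicities
$\frac12,\frac12,-\frac12$ in the three functions $R_\La$. Hence
$m_\rho=2q^{12}-q^{14}$, and $\rho$ occurs both in even and in odd degree.
\end{remark}

\subsection*{Two long cycles}
Let $\gamma$ be a partition with $|\gamma|<b$ and let $\alpha=(\gamma,b,b+2)$.
Write $u=u_\gamma$ and define
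\[
\Phi=\delta\sum_\La u(\La)^2f_\La(z)^2,\qquad
\Gamma=\delta\sum_\La u(\La)^2f_\La(z^2),\qquad
M=\delta\,(P_{-2,2}u,P_{-2,2}u).
\]
These series in $z^{-1}$ do not depend on $b$. Further, put
\begin{align*}
K&=\Phi-(1+z^{-2})\Gamma+M,\qquad K'=K+(z+z^{-1})^2\,\Gamma,\\
L&=(z+z^{-1})\Phi+(z-z^{-1})\Gamma+2M .
\end{align*}

\begin{prp}\label{p-two}
For $\alpha=(\gamma,b,b+2)$ with $|\gamma|<b$ we have
\begin{equation}\label{e-two}
q^{-|w|}N_w=z^{2b+1}\Gamma+z^{b+1}K-L+z^{-b-1}K'-z^{-2b-1}\Gamma .
\end{equation}
\end{prp}

\begin{proof}
Let $a=b+2$. The operators $P_{-a,1}$ and $P_{-b,1}$ annihilate all
bipartitions of $|\gamma|$. Hence \eqref{e-comm} gives
\begin{align*}
P_{-a,1}P_bu&=\vs(a+b)\,P_{-2,2}u,\\
P_{-b,1}P_{0,2}P_bu&=P_{-b,1}\bigl(P_bP_{0,2}+\vs(2b)P_{b,3}\bigr)u
=\vs(2b)\bigl(P_{0,2}^2+\vs(4b)P_{0,4}\bigr)u .
\end{align*}
We apply \eqref{e-last} to the vector $P_bu$. Together with \eqref{e-ND} this
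shows that
\begin{align*}
q^{-|w|}N_w={}&(z^{b+1}-z-z^{-1}+z^{-b-1})\bigl(\Phi+(z^b-z^{-b})\Gamma\bigr)\\
&+(z^{b+1}-2+z^{-b-1})M .
\end{align*}
Expanding the right hand side gives \eqref{e-two}.
\end{proof}

We now compute these series in the three cases of the theorem. The coefficient
of $z^t$ in a series $X$ is denoted by $X_t$. In each table all entries to the
left of the first column are zero, and $L_t$ is listed for $t\ge0$ only.
\smallskip\\
{\em Case 1. Type $B_n$, $\gamma=(2)$, $b\ge3$.} The four bipartitions
occurring in $u$ have $u(\La)^2=z^{y+1}$ and $f_\La=e+z^{y+2}-z^y$, where
$y=0,-1,-1,-2$. By \eqref{e-comm}, $P_{-2,2}u=\vs(6)P_{0,3}\vac=\vs(6)\vac$.
So $M=z^3-2+z^{-3}$, and we find
\[
\begin{array}{c|rrrrrrrrrrr}
t&6&5&4&3&2&1&0&-1&-2&-3&-4\\ \hline
\Phi_t&0&1&0&0&6&8&10&24&38&48&64\\
\Gamma_t&0&1&0&0&2&0&2&4&2&4&4\\
K_t&0&0&0&0&4&8&4&20&34&41&58\\
L_t&2&0&0&10&8&16&32
\end{array}
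\]
For $t<-4$ we have $\Gamma_t\le4$ and $\Phi_t=16|t|$, except that
$\Phi_{-5}=81$.
\smallskip\\
{\em Case 2. Type $B_n$, $\gamma=(3)$, $b\ge4$.} Here $u(\La)^2=z^{y+3/2}$ and
$f_\La=e+z^{y+3}-z^y$, where $y=0,-1,-1,-2,-2,-3$. From
$P_{-2,2}u=\vs(8)P_{1,3}\vac$ we get $M=(z^4-2+z^{-4})(z^{3/2}+z^{-3/2})$. All
exponents lie in $\frac12+\Z$, and
\[
\setlength{\arraycolsep}{4pt}
\begin{array}{c|rrrrrrrrrrrrrr}
2t&17&15&13&11&9&7&5&3&1&-1&-3&-5&-7&-9\\ \hline
\Phi_t&0&1&0&0&2&4&8&10&18&30&46&68&88&110\\
\Gamma_t&0&1&0&0&2&0&0&2&2&4&4&6&6&4\\
K_t&0&0&0&0&0&4&7&6&16&24&38&59&78&100\\
L_t&2&0&0&6&4&8&18&24&42
\end{array}
\]
For $t<-\frac92$ we have $\Gamma_t\le6$ and $\Phi_t=24|t|$, except that
$\Phi_{-15/2}=181$.
\smallskip\\
{\em Case 3. Type $D_n$, $\gamma=(1,1)$, $b\ge3$.} The values of $f_\La-e$ are
\[
z^{3/2}-z^{-1/2},\qquad 2z^{1/2}-2z^{-1/2},\qquad z^{1/2}-z^{-3/2},
\]
and the corresponding sums of $\delta\,u(\La)^2$ are $z$, $2$ and $z^{-1}$.
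From $P_{-2,2}u=\vs(4)^2P_{0,4}\vac=2(z-z^{-1})\vac$ we get $M=2(z-z^{-1})^2$.
Hence
\[
\begin{array}{c|rrrrrrrrrr}
t&5&4&3&2&1&0&-1&-2&-3&-4\\ \hline
\Phi_t&0&1&0&2&12&6&28&34&48&65\\
\Gamma_t&0&1&0&0&4&2&0&4&4&3\\
K_t&0&0&0&3&8&0&24&30&44&58\\
L_t&2&0&2&20&10&28
\end{array}
\]
For $t<-4$ we have $\Gamma_t\le4$ and $\Phi_t=16|t|$.

\subsection*{End of the proof}
In all three cases $M_t\ge0$ to the right of the table, so that $K_t\ge72$
there. Thus $\Gamma$ and $K$ have non-negative coefficients, and so has $K'$.
By symmetry it suffices to consider the coefficient of $z^t$ in \eqref{e-two}
for $t\ge0$. The last term of \eqref{e-two} does not contribute to it, because
$2b+1$ exceeds the degree of $\Gamma$. So the coefficient is at least
\[
\Gamma_{t-2b-1}+K_{t-b-1}-L_t .
\]
The tables show that $K_{t-b-1}\ge L_t$ for all $t\ge0$ and all admissible $b$,
with a single exception. It occurs in Case~3 for $b=4$ and $t=5$, where the
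above expression equals $3+0-2=1$. Hence $N_w\in\N[q]$, which proves (ii) and
(iii).
\\
In (ii), $c=2$ gives all even $n\ge10$ and $c=3$ gives all odd $n\ge13$. In
(iii) we obtain all even $n\ge10$. This proves the last assertion of
Theorem~\ref{t-counter}.
\qed

\end{document}
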